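\documentclass[]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Rmax}{R_{\mathrm{max}}}
\newcommand{\Rmin}{R_{\mathrm{min}}}

\title{An elementary error analysis for linear Poisson arrival models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give a short proof of the error bound of Moore and Davenport for maximum likelihood estimation of a Poisson intensity in a linear model. The original proof controls a random vector and a random matrix with the matrix Bernstein and matrix Chernoff inequalities. Ours needs only two scalar expectations, Markov's inequality, and a comparison of the volumes of a convex set and a shrunken copy of it. The result is also stronger: it places no lower bound on the intensity and has no dependence on the dynamic range. The same argument proves Moore and Davenport's conjecture on deterministic regularization.
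\end{abstract}

\section{Introduction}

Photon detections, ion impacts, and neural spikes are all recorded as lists of event coordinates, and are often modeled as Poisson processes. When the intensity is an unknown combination of known functions, it is natural to estimate the coefficients by maximum likelihood. Moore and Davenport~\cite{MD} proved a finite-sample guarantee for this estimate that holds for an arbitrary basis. Our purpose is to prove their guarantee with as little machinery as possible.

We keep their notation. On a Lebesgue-measurable domain $\mathbb{T}$, fix real functions $g$ and $\gamma=[\gamma_1,\ldots,\gamma_N]^T$, and let
\begin{equation*}
R_x(t) = g(t) + x^T\gamma(t), \qquad x\in\mathbb{R}^N .
\end{equation*}
We observe a Poisson process $\tau=\{\tau_1,\ldots,\tau_M\}$ with intensity $R_{\bar{x}}\ge0$. That is, $M$ is Poisson with mean $\overline{M}=\int R_{\bar{x}}$, and given $M$ the events are independent with density $R_{\bar{x}}/\overline{M}$. Unmarked integrals are over $\mathbb{T}$. The Gram matrix of the basis is $\Gamma=\int\gamma\gamma^T$, and $\sigma(\Gamma)$ is its smallest eigenvalue. So that the likelihood and the bounds are defined, we take $g$ and $\gamma_n$ integrable, $\gamma_n$ square integrable, and $\sigma(\Gamma)>0$, as is implicit in~\cite{MD}.

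\subsection{Main contribution}

We prove the main theorem of~\cite{MD}, restated below as Theorem~\ref{thm:MD}, with the explicit constant $c=16$. The proof is self-contained. It does not expand or differentiate the likelihood, and it uses no random matrices, nets, or chaining. What it directly yields is Theorem~\ref{thm:main}: if the true and estimated intensities are at most $\Rmax$, then with probability at least $1-e^{-\zeta}$,
\begin{equation*}
\|\widehat{x}-\bar{x}\|_2 \lesssim \sqrt{(N+\zeta)\Rmax/\sigma(\Gamma)} .
\end{equation*}
Moore and Davenport obtained the scaling $\sqrt{\Rmax}$ only after adding artificial events to the data, and raised the possibility that this step is unnecessary. Theorem~\ref{thm:main} confirms that it is.

\subsection{Related work}

The only earlier proof of Theorem~\ref{thm:MD} that we know is the original one, which adapts the strong convexity argument given for Poisson counts by Rohban, Motamedvaziri, and Saligrama~\cite{RMS}. We compare it with ours in Section~\ref{sec:compare}.

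Each of our ingredients has a history. Applying Markov's inequality to the square root of a likelihood ratio is classical; see~\cite{WS}, and~\cite{Birge,RWHM} for the Hellinger affinity in Poisson models. Averaging a candidate with the truth, to keep their ratio away from zero, is a device of Birg\'e and Massart~\cite{BM} and van de Geer~\cite{vdG}. Using convexity to move a distant estimate to the boundary of a ball is also standard~\cite{HP}. In one dimension that boundary has two points, and pointwise bounds finish the job (see, e.g.,~\cite{Pinelis}). In higher dimensions we shrink the ball toward the estimate and compare volumes, an idea we take from the analysis of universal portfolios by Blum and Kalai~\cite{BK} (see also~\cite{HAK}). Integrating pointwise likelihood bounds over the parameter is familiar from posterior contraction~\cite{GGV}.

The closest results outside the Poisson setting concern density estimation over convex classes. Baraud and Birg\'e~\cite{BB} treat maximum likelihood on such classes through the theory of $\rho$-estimation, where VC-type bounds cost a logarithmic factor. Compton, Lugosi, Mourtada, Qian, and Zhivotovskiy~\cite{CLMQZ} exploit the convexity of Hellinger balls to bound the local entropy of mixtures of known densities, which gives an estimator based on tests with no such factor. Our geometric step is a close relative of theirs. What we add is the use of the volume comparison on the random sets where the likelihood is atypical. This controls the maximum likelihood estimate itself, with no covering or testing step.

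\subsection{Organization of the paper}

Section~\ref{sec:rec} states the guarantees, derives the sparse, counting, and regularized versions, and compares the two proofs. Section~\ref{sec:opt} checks sharpness on an example, and Section~\ref{sec:conc} concludes. The Appendix contains the whole proof of Theorems~\ref{thm:MD} and~\ref{thm:main}.

\section{Recovery guarantees} \label{sec:rec}

\subsection{Maximum likelihood estimation}

Given $\Rmax>0$, the admissible coefficients form the closed convex set
\begin{equation*}
K=\{x\in\mathbb{R}^N : 0\le R_x(t)\le\Rmax \text{ for all } t\in\mathbb{T}\}.
\end{equation*}
With the convention $\log0=-\infty$, the negative log-likelihood
\begin{equation*}
\mathcal{L}(\tau|x)=\int R_x-\sum_{m=1}^M\log R_x(\tau_m)
\end{equation*}
is a convex function from $K$ to $(-\infty,\infty]$. The results below hold simultaneously for all $\widehat{x}\in K$ that are at least as likely as $\bar{x}$. They therefore cover any minimizer of $\mathcal{L}$ over a subset of $K$ containing $\bar{x}$, whether or not that subset is convex.

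\subsection{Parameter estimation error bound}

Write $\|\gamma\|_{2,\infty}=\sup_t\|\gamma(t)\|_2$. The result to be proved is the following.

\begin{theorem}[{Moore and Davenport~\cite[Theorem~1]{MD}}] \label{thm:MD}
There is an absolute constant $c$ with the following property. Let $\zeta>0$ and $\Rmax\ge\Rmin>2\zeta\|\gamma\|_{2,\infty}^2/\sigma(\Gamma)$, and suppose that $R_{\bar{x}}$ takes values in $\{0\}\cup[\Rmin,\Rmax]$. Then, with probability at least $1-(2N+1)e^{-\zeta}$, every $\widehat{x}\in K$ with $\mathcal{L}(\tau|\widehat{x})\le\mathcal{L}(\tau|\bar{x})$ obeys
\begin{equation} \label{eq:MD}
\|\widehat{x}-\bar{x}\|_2<c\,\frac{\sqrt{\zeta\Tr(\Gamma)}}{\sigma(\Gamma)}\,\frac{\Rmax}{\sqrt{\Rmin}} .
\end{equation}
\end{theorem}

We obtain it, with $c=16$, from a statement with fewer hypotheses.

\begin{theorem} \label{thm:main}
Let $\zeta>0$ and $\bar{x}\in K$. With probability at least $1-e^{-\zeta}$, every $\widehat{x}\in K$ with $\mathcal{L}(\tau|\widehat{x})\le\mathcal{L}(\tau|\bar{x})$ obeys
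\begin{equation} \label{eq:main}
\|\widehat{x}-\bar{x}\|_2<8\sqrt{\frac{(3N+\zeta)\Rmax}{\sigma(\Gamma)}} .
\end{equation}
\end{theorem}

The idea is that a convex function cannot misbehave at only one point. At any fixed parameter, the likelihood is exponentially unlikely to be atypical, so the atypical parameters in a ball around $\bar{x}$ have exponentially small expected volume. But if one distant point has high likelihood, then mixing it with the typical points of the ball produces many distant points of fairly high likelihood. These are all atypical, and they fill about a $20^{-N}$ fraction of the ball. The Appendix gives the details.

\subsection{Sparse vectors and counting processes}

Fix a nonempty $S\subseteq\{1,\ldots,N\}$, and let $\gamma_S$ and $\Gamma_S$ be the corresponding sub-basis and Gram matrix. Vectors with $\supp(\widehat{x}-\bar{x})\subseteq S$ form a linear model with offset $R_{\bar{x}}$, basis $\gamma_S$, and true coefficient vector $0$. Both theorems therefore hold for these vectors with $(N,\gamma,\Gamma)$ replaced by $(|S|,\gamma_S,\Gamma_S)$, and only $\sigma(\Gamma_S)>0$ is needed. This gives~\cite[Theorem~2]{MD}.

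Independent Poisson counts with mean vector $g+A\bar{x}$ correspond to functions $g$ and $\gamma_n$ that are constant on unit intervals, for which $\Gamma=A^TA$. This gives~\cite[Corollary~1]{MD}.

\subsection{Guarantees under regularization}

Suppose that $\mathbb{T}$ has finite measure and $\beta>0$. Up to an additive constant, the deterministically regularized objective of~\cite{MD} is
\begin{equation*}
\mathcal{L}'_\beta(\tau|x)=\int R_x-\sum_{m=1}^M\log\bigl(\beta+R_x(\tau_m)\bigr)-\beta\int\log(\beta+R_x).
\end{equation*}
Moore and Davenport conjectured that for $\beta=\Rmax$ its minimizer satisfies a bound that is free of the dynamic range. This is true.

\begin{corollary} \label{cor:reg}
Theorem~\ref{thm:main} holds with $\mathcal{L}'_\beta$ in place of $\mathcal{L}$, for the same set $K$, if $\Rmax$ is replaced by $\Rmax+\beta$ in~\eqref{eq:main}.
\end{corollary}
The proof is one application of Jensen's inequality; see Appendix~\ref{prf:reg}.

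\subsection{Comparison to the existing proof} \label{sec:compare}

The proof in~\cite{MD} first bounds the likelihood gap below by a quadratic. It then has to control the norm of the vector and the least eigenvalue of the matrix
\begin{equation} \label{eq:old}
\int\gamma-\sum_m\frac{\gamma(\tau_m)}{R_{\bar{x}}(\tau_m)}
\qquad\text{and}\qquad
\sum_m\frac{\gamma(\tau_m)\gamma(\tau_m)^T}{R_{\bar{x}}(\tau_m)} .
\end{equation}
Each sum is written as a limit of Bernoulli sums, to which the matrix Bernstein or matrix Chernoff inequality~\cite{Tropp} is applied. The denominators in~\eqref{eq:old} are the source of $\Rmin$. None of these steps occurs in our proof.

The elementary argument also covers two edges of the statement that the argument in the arXiv version of~\cite{MD} does not reach as written. First, when $\Rmin=\alpha\zeta\|\gamma\|_{2,\infty}^2/\sigma(\Gamma)$, the constant obtained there contains the factor $(1-\sqrt{2/\alpha})^{-1}$, which is unbounded as $\alpha\downarrow2$. Second, the means of the quantities in~\eqref{eq:old} are taken there to be $0$ and $\Gamma$, which can fail if $R_{\bar{x}}$ vanishes on part of the support of $\gamma$. Our constant is uniform, and zeros of the intensity are allowed throughout.

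\section{Optimality} \label{sec:opt}

As in the example of~\cite{MD}, let $g=0$ and let the $\gamma_n$ be indicators of disjoint unit intervals. Then $\Gamma=I$, and the maximum likelihood estimate $\widehat{x}$ is the vector of counts. Take $\bar{x}_n=\Rmax/2$ for all $n$ and let $\Rmax\to\infty$. The probability that $\widehat{x}\in K$ tends to one, and $2\|\widehat{x}-\bar{x}\|_2^2/\Rmax$ converges in law to $\chi^2_N$. For $\zeta\ge1$, the $(1-e^{-\zeta})$-quantile of $\chi_N^2$ is of order $N+\zeta$. In this example,~\eqref{eq:main} is therefore sharp up to its constant.

\section{Conclusions} \label{sec:conc}

Convexity of the likelihood is enough to turn two pointwise moment bounds into a uniform error bound. This proves the theorem of Moore and Davenport and shows that neither the lower bound on the intensity nor the added noise is needed. We have not optimized the constants. For a poorly conditioned basis, our bound still has $N/\sigma(\Gamma)$ where the Cram\'er--Rao calculation in~\cite{MD} has the smaller quantity $\Tr(\Gamma^{-1})$, and we do not address that gap.

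\appendix
\section{Proof of Theorems~\ref{thm:MD} and~\ref{thm:main}}

For $x,y\in K$, define the likelihood gap and the Hellinger distance
\begin{equation*}
\ell(x)=\mathcal{L}(\tau|x)-\mathcal{L}(\tau|\bar{x}),
\qquad
d(x,y)=\bigl\|\sqrt{R_x}-\sqrt{R_y}\bigr\|_{L_2(\mathbb{T})} .
\end{equation*}
Almost surely $R_{\bar{x}}(\tau_m)>0$ for all $m$, so $\ell$ is well defined and convex, with $\ell(\bar{x})=0$. The distance $d$ obeys the triangle inequality, and it is continuous because $d(x,y)^2\le\int|(x-y)^T\gamma|$. Its square $\int(R_x+R_y-2\sqrt{R_xR_y})$ is convex in $x$. Factoring a difference of squares gives
\begin{equation} \label{eq:compare}
\sigma(\Gamma)\|x-\bar{x}\|_2^2\le\int(R_x-R_{\bar{x}})^2\le4\Rmax\,d(x,\bar{x})^2 .
\end{equation}
The Poisson law enters only through the following lemma.

\begin{lemma} \label{lem:moments}
For each fixed $x\in K$,
\begin{equation*}
\mathbb{E}\,e^{-\ell(x)/2}=e^{-d(x,\bar{x})^2/2}
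\qquad\text{and}\qquad
\mathbb{E}\,e^{\ell((x+\bar{x})/2)}\le e^{d(x,\bar{x})^2}.
\end{equation*}
\end{lemma}
This is a direct computation, carried out in Appendix~\ref{prf:moments}.

\paragraph{Atypical points are rare.}
Set $k=3N+\zeta$ and $r=4\sqrt{k}$. The ball $B=\{x\in K:d(x,\bar{x})\le r\}$ is closed and convex, and it is bounded by~\eqref{eq:compare}. Let $\mu$ be Lebesgue measure on the affine hull of $B$, normalized so that $\mu(B)=1$. Define the random sets
\begin{equation*}
U=\Bigl\{y\in B:\ \ell\bigl(\tfrac{y+\bar{x}}{2}\bigr)>20k\Bigr\},
\qquad
V=\Bigl\{z\in B:\ d(z,\bar{x})\ge\tfrac{r}{2},\ \ \ell(z)\le2k\Bigr\}.
\end{equation*}
For fixed $y,z\in B$, Lemma~\ref{lem:moments} and Markov's inequality give
\begin{equation*}
\mathbb{P}(y\in U)\le e^{r^2-20k}=e^{-4k},
\qquad
\mathbb{P}(z\in V)\le e^{k-r^2/8}=e^{-k}.
\end{equation*}
Let $W=\mu(U)+20^N\mu(V)$. Since $\ell$ is jointly measurable in $\tau$ and $x$, Fubini's theorem yields
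\begin{equation*}
\mathbb{E}\,W\le e^{-4k}+20^Ne^{-k}\le\bigl(e^{-12}+20e^{-3}\bigr)e^{-\zeta}\le e^{-\zeta},
\end{equation*}
where we used $20e^{-3}<0.996$. Hence $W<1$ with probability at least $1-e^{-\zeta}$.

\paragraph{A distant estimate forces $W\ge1$.}
Suppose that some $\widehat{x}\in K$ has $\ell(\widehat{x})\le0$ and $d(\widehat{x},\bar{x})\ge r$. The segment from $\bar{x}$ to $\widehat{x}$ contains a point $u$ with $d(u,\bar{x})=r$, and $\ell(u)\le0$ by convexity. For $y\in B\setminus U$, consider
\begin{equation*}
z=\frac{9}{10}\,u+\frac{1}{10}\cdot\frac{y+\bar{x}}{2}\ \in B .
\end{equation*}
Convexity of $\ell$ gives $\ell(z)\le2k$. Convexity of $d(\cdot,u)^2$ gives
\begin{equation*}
d(z,u)^2\le\frac{d(y,u)^2+d(\bar{x},u)^2}{20}\le\frac{(2r)^2+r^2}{20}=\frac{r^2}{4},
\end{equation*}
so $d(z,\bar{x})\ge r/2$ by the triangle inequality. Thus $z\in V$. The map $y\mapsto z$ is a scaling by $1/20$ followed by a translation, and $B$ has dimension at most $N$. Therefore $\mu(V)\ge20^{-N}(1-\mu(U))$, which says that $W\ge1$.

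\paragraph{Conclusion.}
On the event $W<1$, every $\widehat{x}\in K$ with $\ell(\widehat{x})\le0$ has $d(\widehat{x},\bar{x})<4\sqrt{3N+\zeta}$. By~\eqref{eq:compare}, this proves Theorem~\ref{thm:main}.

Theorem~\ref{thm:MD} is vacuous for $\zeta\le1$, since then $(2N+1)e^{-\zeta}>1$. For $\zeta>1$, substituting
\begin{equation*}
3N+\zeta\le4\zeta N\le\frac{4\zeta\Tr(\Gamma)}{\sigma(\Gamma)}
\qquad\text{and}\qquad
\Rmax\le\frac{\Rmax^2}{\Rmin}
\end{equation*}
into~\eqref{eq:main} gives~\eqref{eq:MD} with $c=16$. \hfill$\square$

\subsection{Proof of Lemma~\ref{lem:moments}} \label{prf:moments}

Write $R=R_{\bar{x}}$. For a measurable $\phi\ge0$ on $\{R>0\}$, conditioning on $M$ gives
\begin{equation*}
\mathbb{E}\prod_{m=1}^M\phi(\tau_m)=\sum_{j=0}^\infty\frac{e^{-\overline{M}}}{j!}\Bigl(\int\phi R\Bigr)^j=\exp\int(\phi R-R),
\end{equation*}
where $\phi R$ is read as $0$ on $\{R=0\}$. By definition,
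\begin{equation*}
e^{-\ell(x)}=e^{-\int(R_x-R)}\prod_{m=1}^M\frac{R_x(\tau_m)}{R(\tau_m)} .
\end{equation*}
Taking $\phi=\sqrt{R_x/R}$, we obtain
\begin{equation*}
\log\mathbb{E}\,e^{-\ell(x)/2}=\int\Bigl(\sqrt{R_xR}-\frac{R_x+R}{2}\Bigr)=-\frac{d(x,\bar{x})^2}{2}.
\end{equation*}
The midpoint $(x+\bar{x})/2$ has intensity $Q=(R_x+R)/2$, which is positive wherever $R$ is. Taking $\phi=R/Q$ and reading $0/0$ as $0$, we obtain
\begin{equation*}
\log\mathbb{E}\,e^{\ell((x+\bar{x})/2)}=\int\Bigl(Q-2R+\frac{R^2}{Q}\Bigr)=\int\frac{(R_x-R)^2}{2(R_x+R)}\le d(x,\bar{x})^2,
\end{equation*}
because $(\sqrt{R_x}+\sqrt{R})^2\le2(R_x+R)$. \hfill$\square$

\subsection{Proof of Corollary~\ref{cor:reg}} \label{prf:reg}

Let $\rho$ be an independent Poisson process of constant intensity $\beta$. Then $\tau\cup\rho$ follows the linear model with offset $g+\beta$, whose intensities are at most $\Rmax+\beta$ for $x\in K$. Let $\widetilde{\ell}$ and $\widetilde{d}$ be the likelihood gap and Hellinger distance of that model. As observed in~\cite{MD}, averaging over $\rho$ produces the regularized objective:
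\begin{equation*}
\ell'(x):=\mathcal{L}'_\beta(\tau|x)-\mathcal{L}'_\beta(\tau|\bar{x})=\mathbb{E}\bigl[\widetilde{\ell}(x)\,\big|\,\tau\bigr],\qquad x\in K .
\end{equation*}
By Jensen's inequality and Lemma~\ref{lem:moments} for $\widetilde{\ell}$,
\begin{equation*}
\mathbb{E}\,e^{-\ell'(x)/2}\le e^{-\widetilde{d}(x,\bar{x})^2/2}
\qquad\text{and}\qquad
\mathbb{E}\,e^{\ell'((x+\bar{x})/2)}\le e^{\widetilde{d}(x,\bar{x})^2}.
\end{equation*}
Moreover, $\ell'$ is jointly measurable, convex on $K$, and zero at $\bar{x}$. No other property of $\ell$ was used in the proof of Theorem~\ref{thm:main}. That proof therefore applies to $\ell'$ and $\widetilde{d}$, with $\Rmax+\beta$ in~\eqref{eq:compare}. \hfill$\square$

\end{document}
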